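# Eventual regularity of supercritical active scalars by a straight-line barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev proved that periodic solutions of the supercritical Burgers, SQG and modified SQG equations become Hölder continuous after a finite time, uniformly in an added viscosity. We give one short proof for all three equations over the whole supercritical range, and it yields a Lipschitz bound. The proof compares the increments of the solution with a straight line $a(t)+b|h|$, whose slope is fixed and whose intercept reaches zero in finite time.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$; another period would change only the constants. We regard functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$. Put $\Lambda=(-\Delta)^{1/2}$ and $s=2\alpha\in(0,1)$, and consider

$$
\partial_t\theta=u\cdot\nabla\theta-\Lambda^s\theta+\epsilon\Delta\theta,\qquad u=U\theta,\qquad \theta(\cdot,0)=\theta_0\in L^\infty,\qquad \epsilon>0, \tag{1}
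$$

in either of two cases:

* **(B)** $d=1$ and $U\theta=\theta$. This is the Burgers equation.
* **(Q)** $d=2$ and $U\theta=\nabla^\perp(-\Delta)^{-\gamma}\theta$, with $\frac12\le\gamma<1$. This is SQG for $\gamma=\frac12$ and modified SQG otherwise.

In case (B) we set $\gamma=\frac12$ whenever $\gamma$ appears in an exponent or a parameter range.

As in [11], we start from the standard facts that the solution of the viscous problem (1) is smooth for $t>0$ and obeys the maximum principle (see [7])

$$
|\theta|\le M:=\|\theta_0\|_{L^\infty}.
$$

We use no other information about $\theta$.

**Theorem (Kiselev [11, Theorems 1.1 and 1.3]).** *Suppose $0<2-2\gamma-2\alpha<\beta<2-2\gamma$. There is a time $T=T(\alpha,\gamma,\beta,M)$ such that $\|\theta(\cdot,t)\|_{C^\beta}$ is bounded uniformly in $t\ge T$ and $\epsilon>0$.*

### Previous proofs

Eventual regularity was first proved for $\alpha$ close to $\frac12$, by Silvestre [16] for SQG and by Chan, Czubak and Silvestre [2] for Burgers. Dabkowski [8] treated SQG for all $\alpha\in(0,\frac12)$ by a duality method.

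Kiselev's proof extends the method of Kiselev, Nazarov and Volberg [13]. It uses a three-piece modulus of continuity and, for SQG, a decomposition of the dissipation into parallel and perpendicular parts. It has been adapted to other equations, for example in [9, 14].

The simplest proof I know of is that of Coti Zelati and Vicol [6], written for SQG. It estimates the square of a weighted difference quotient. It needs a nonlinear lower bound for the dissipation, as in [3, 4], and a scale-dependent near/far splitting of the Riesz transform. Caselli [1] recently shortened the derivation of such estimates in the critical case $s=1$.

These eventual regularity arguments first produce a Hölder bound. Smoothness is then obtained from a conditional regularity theorem such as that of Constantin and Wu [5].

### What is new

**Theorem 1.** *Let $0<s<1$. In cases (B) and (Q) there are constants $b,\lambda>0$, depending only on $d,s,\gamma$, such that for every $\epsilon>0$,*

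$$
\|\nabla\theta(\cdot,t)\|_{L^\infty}\le b\qquad\text{for all}\quad t>T_*:=\lambda^{-1}(2M/b)^{s/(1+s)}.
$$

The torus has diameter less than $1$, so Theorem 1 gives $\|\theta(\cdot,t)\|_{C^\beta}\le M+b$ for all $\beta\in(0,1)$ and all $t>T_*$. **It therefore contains Kiselev's theorem for all three equations and all admissible parameters**, with a time that does not depend on $\beta$.

The contribution of this paper is the proof, all of which is in Section 2. It rests on two observations about a point where an increment of $\theta$ is maximal.

1. On the torus, the *entire* velocity increment is at most a constant times the dissipation. A barrier with a small constant slope therefore removes the nonlinearity at all scales at once.
2. An increment of step $2h$ is the sum of two increments of step $h$. This identity gives the lower bound on the dissipation that drives the intercept to zero in finite time.

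No Hölder exponent, nonlinear lower bound, reflection argument or scale-dependent cutoff is needed. SQG needs no special treatment, and incompressibility is not used.

Several ingredients are borrowed. The first-contact argument comes from [13], and the idea of a modulus whose jump at the origin closes in finite time comes from [11]. Working with the equation for increments follows [3, 4, 6]. The near part of the velocity is absorbed into the dissipation, in other ways, in [11, Section 5] and in [4].

Sections 3 and 4 are complements and are not needed for Kiselev's theorem. Section 3 derives eventual smoothness without [5]. Section 4 recovers the period-independent estimate that is implicit in Kiselev's proof.

## 2. Proof of Theorem 1

Write $\delta_h\varphi(x)=\varphi(x+h)-\varphi(x)$. For smooth periodic $f$ we use two standard formulas, the second in case (Q). Both can be checked on Fourier modes:

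$$
\Lambda^sf(x)=c_0\int_{\mathbb R^d}\frac{f(x)-f(x+z)}{|z|^{d+s}}\,dz,
\qquad
Uf=\frac1{\Gamma(\gamma)}\int_0^\infty\tau^{\gamma-1}\,\nabla^\perp e^{\tau\Delta}f\,d\tau. \tag{2}
$$

Here $c_0=c_0(d,s)>0$. The first integral converges absolutely because $0<s<1$.

**Lemma 2.** *There are constants $c,A>0$, depending only on $d,s,\gamma$, with the following property. Let $\varphi$ be smooth and periodic, let $h\neq0$, and suppose that $f=\delta_h\varphi$ attains its maximum at $x$. Then $D:=\Lambda^sf(x)$ satisfies*

* *(i) $D\ge c\,f(x)\ge0$;*
* *(ii) $D\ge c\,|h|^{-s}\big(2f(x)-\max\delta_{2h}\varphi\big)$;*
* *(iii) $|Uf(x)|\le AD$.*

*Proof.* Put $g(z)=f(x)-f(x+z)$. Then

$$
g\ge0,\qquad D=c_0\int_{\mathbb R^d} g(z)\,|z|^{-d-s}\,dz .
$$

(i) The function $f$ has mean zero, and $|z|\le1$ on $Q=[-\frac12,\frac12]^d$. Hence $0\le f(x)=\int_Qg\le D/c_0$.

(ii) For every $z$,

$$
g(z)+g(z+h)=2f(x)-\delta_{2h}\varphi(x+z)\ge 2f(x)-\max\delta_{2h}\varphi .
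$$

Integrate over the ball $|z|\le|h|$, whose volume is a constant times $|h|^d$. The integral of the left side is at most $2\int_{|z|\le2|h|}g\le 2(2|h|)^{d+s}D/c_0$. This gives (ii).

(iii) In case (B) this is (i). In case (Q), let $G_\tau$ be the heat kernel of $\mathbb R^2$. Its gradient is odd, and scaling gives $|\nabla G_\tau(z)|\le C\tau^{(s-1)/2}|z|^{-2-s}$. Hence

$$
|\nabla e^{\tau\Delta}f(x)|=\Big|\int_{\mathbb R^2}\nabla G_\tau(z)\,g(z)\,dz\Big|\le C\tau^{(s-1)/2}D\qquad(\tau>0). \tag{3}
$$

Also, $|\hat f(k)|=|\hat g(k)|\le\int_Qg\le D/c_0$ for $k\ne0$. Summing the Fourier series gives $|\nabla e^{\tau\Delta}f(x)|\le Ce^{-\tau}D$ for $\tau\ge1$. In the formula (2) for $Uf$, use this bound for $\tau\ge1$ and use (3) for $\tau\le1$. The integral converges at $0$ because $2\gamma+s>1$. ∎

**Proof of Theorem 1.** Define $b$ and $\lambda$ by

$$
b=\frac1{2A},\qquad \Big(1+\frac1s\Big)\lambda=\frac c4 .
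$$

Fix $T>T_*$. For $0\le t\le T$ put

$$
\ell(t)=\big(\lambda(T-t)\big)^{1/s},\qquad a(t)=b\,\ell(t)^{1+s}.
$$

Then $a(0)>2M$, $a(T)=0$ and $a'=-\frac14cb\ell$. We claim that

$$
\delta_h\theta(x,t)<a(t)+b|h|\qquad\text{for all }x,h\in\mathbb R^d,\ 0<t<T. \tag{4}
$$

Letting $t\uparrow T$ in (4) gives $\|\nabla\theta(\cdot,T)\|_{L^\infty}\le b$. Since $T>T_*$ is arbitrary, the claim proves the theorem.

Because $\delta_h\theta\le2M$, inequality (4) holds for $t$ near $0$, and also for $|h|\ge2M/b$. Suppose it fails somewhere. By periodicity and compactness there is a first time $t\in(0,T)$ at which it fails. At that time the non-strict inequality holds everywhere, with equality at some $(x,h)$. We have $h\ne0$ because $a(t)>0$.

The function $f=\delta_h\theta(\cdot,t)$ is maximal at $x$. So $\Delta f(x)\le0$, and Lemma 2 applies with $D=\Lambda^sf(x)$. The first-order conditions in $x$ and in $h$ give

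$$
\nabla\theta(x,t)=\nabla\theta(x+h,t)=p,\qquad p=b\,h/|h|.
$$

Subtract equation (1) at $x$ from equation (1) at $x+h$. Since $\delta_hu=Uf$,

$$
\partial_t\delta_h\theta(x,t)=p\cdot Uf(x)-D+\epsilon\Delta f(x)\le|p|\,|Uf(x)|-D. \tag{5}
$$

The left side is at least $a'(t)$, because $t$ is the first time of contact. The right side is at most $-D/2$, by (iii) and the choice of $b$. Therefore

$$
D\le-2a'(t)=\tfrac12cb\ell .
$$

On the other hand, $f(x)=a+b|h|$ and $\max\delta_{2h}\theta(\cdot,t)\le a+2b|h|$. So (i) and (ii) give

$$
D\ge cb|h|\qquad\text{and}\qquad D\ge ca|h|^{-s}=cb\ell\,(\ell/|h|)^s .
$$

Use the first bound if $|h|\ge\ell$ and the second if $|h|\le\ell$. In both cases $D\ge cb\ell$. As $\ell(t)>0$, this is a contradiction. ∎

This completes the proof of Kiselev's theorem.

## 3. First complement: eventual smoothness

With a Lipschitz bound in hand, the ordinary energy estimate gives all higher derivatives.

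**Corollary 3.** *For each integer $m\ge2$ there is $C_m=C_m(d,s,\gamma)$ such that, for every $\epsilon>0$,*

$$
\|\nabla^m\theta(\cdot,t)\|_{L^2}\le C_m\big(1+(t-T_*)^{-(m-1)/s}\big)\qquad(t>T_*).
$$

*Consequently every weak solution obtained from (1) in the limit $\epsilon\to0$ is smooth on $\mathbb T^d\times(T_*,\infty)$.*

*Proof.* We use three classical facts on the torus.

* The operator $U$ is bounded on $L^r$ for $1<r<\infty$ (see [10]).
* For mean-zero $w$, the Sobolev inequality $\|w\|_{L^q}\le C\|\Lambda^{s/2}w\|_{L^2}$ holds with $\frac1q=\frac12-\frac s{2d}$.
* For $0\le i\le n$, the Gagliardo–Nirenberg inequality [15] gives $\|\nabla^iw\|_{L^{2n/i}}\le C\|w\|_{L^\infty}^{1-i/n}\|\nabla^nw\|_{L^2}^{i/n}$.

Let $t>T_*$, so that $|\nabla\theta|\le b$. Put $X=\|\nabla^m\theta\|_{L^2}$ and $Y=\|\Lambda^{s/2}\nabla^m\theta\|_{L^2}$. Apply $\nabla^m$ to (1) and pair with $\nabla^m\theta$. Integrating by parts in the term where no derivative falls on $u$, we get

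$$
\tfrac12(X^2)'+Y^2\le C\sum_{j=1}^m\int_{\mathbb T^d}|\nabla^ju|\,|\nabla^{m+1-j}\theta|\,|\nabla^m\theta| .
$$

The term $j=1$ is at most $\|\nabla u\|_{L^{2d/s}}\|\nabla^m\theta\|_{L^q}X\le CXY$. For $j\ge2$, apply Gagliardo–Nirenberg to $w=\nabla\theta$ with $n=m-1$, once with $i=j-1$ and once with $i=m-j$. Together with Hölder's inequality and the boundedness of $U$, this bounds the $j$-th term by $CX^2$. Young's inequality now gives

$$
(X^2)'+Y^2\le CX^2 .
$$

Let $\mu=s/(2m-2)$. Hölder's inequality on the Fourier side gives $X^{1+\mu}\le\|\nabla\theta\|_{L^2}^{\mu}Y\le b^\mu Y$. Thus $Z=X^2$ satisfies

$$
Z'\le CZ-b^{-2\mu}Z^{1+\mu}.
$$

For large $K$, the function $K\big(1+(t-T_*)^{-1/\mu}\big)$ is a supersolution of the corresponding ODE, and it tends to infinity as $t\downarrow T_*$. It therefore bounds $Z$, which proves the estimate.

For $\epsilon\le1$, equation (1) then bounds all space-time derivatives of $\theta$ on compact subsets of $\{t>T_*\}$, uniformly in $\epsilon$. These bounds pass to the limit. ∎

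Corollary 3 is the eventual smoothness assertion of [11, Theorems 1.2 and 1.4], here for all bounded data. Those two statements also record smoothness on an initial interval $(0,T_1)$ for Sobolev data. That is a separate local existence result, for which [11] refers to [12] and its method. It is neither used nor reproved here.

## 4. Second complement: constants independent of the period

Kiselev's theorem is stated on a fixed torus, and the constants in Theorem 1 depend on the period. His proof also gives a scale-invariant Hölder estimate whose constants do not. The argument of Section 2 recovers this estimate when the straight line is replaced by a power.

**Proposition 4.** *Let $\sigma:=2-2\gamma-s>0$ and $\sigma<\beta<2-2\gamma$. There are $K,\kappa>0$, depending only on $d,s,\gamma,\beta$, such that the following holds on a torus of any period. If $M>0$ and $\rho=(KM)^{1/\sigma}$, then*

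$$
|\delta_h\theta(x,T)|\le2M(|h|/\rho)^\beta\qquad\text{for all }x,h\text{ and all }T>\rho^s/\kappa .
$$

*Proof.* The proofs of Lemma 2(ii) and of (3) do not involve the period. Put

$$
\xi(t)=(\kappa(T-t))^{1/s},\qquad R=|h|+\xi(t),\qquad B=2M\rho^{-\beta}.
$$

It suffices to show that $\delta_h\theta<BR^\beta$ for $0<t<T$. This is automatic when $R>\rho$, and in particular for $t$ near $0$. If it fails, there is a first contact as in Section 2, with $h\ne0$ and $R\le\rho$. Define $f$ and $D$ as before. Then (5) holds with $|p|=\beta BR^{\beta-1}$.

We have $\max\delta_{2h}\theta\le B(2R)^\beta$ and $|h|\le R$. Since $\beta<1$, Lemma 2(ii) gives

$$
D\ge c_1BR^{\beta-s},\qquad c_1=c\,(2-2^\beta)>0. \tag{6}
$$

Next we show that

$$
|Uf(x)|\le C_1R^{1-\sigma}D. \tag{7}
$$

In case (B) this follows from (6), because $f(x)=BR^\beta$ and $1-\sigma=s$. In case (Q), split the integral for $Uf$ in (2) at $\tau=R^2$. By (3), the part $\tau\le R^2$ is at most $CR^{2\gamma+s-1}D=CR^{1-\sigma}D$. For $\tau\ge R^2$ we use $\int\nabla^2G_\tau=0$ and $\xi\le\sqrt\tau$ to get

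$$
|\nabla e^{\tau\Delta}f(x)|\le|h|\,\|\nabla^2e^{\tau\Delta}\theta\|_{L^\infty}\le R\int_{\mathbb R^2}|\nabla^2G_\tau(z)|\,B(|z|+\xi)^\beta\,dz\le CRB\,\tau^{\beta/2-1}.
$$

Since $\beta<2-2\gamma$, this part contributes at most $CBR^{2\gamma+\beta-1}$, which is at most $CR^{1-\sigma}D$ by (6). This proves (7).

Take $K=4C_1$. Since $\sigma<\beta<1$ and $R\le\rho$,

$$
|p|\,|Uf(x)|\le C_1BR^{\beta-\sigma}D\le2C_1M\rho^{-\sigma}D=D/2 .
$$

At the first contact, (5) and (6) therefore give $\partial_t(BR^\beta)\le-\frac12c_1BR^{\beta-s}$. But $\xi\le R$, so

$$
\partial_t(BR^\beta)=-\frac{\beta\kappa}{s}BR^{\beta-1}\xi^{1-s}\ge-\frac\kappa sBR^{\beta-s}.
$$

For $\kappa=sc_1/4$ this is a contradiction. ∎
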